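\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Int}{\operatorname{Int}}

\title{Singular fibers of generic maps and volumes of manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a closed spin $n$--manifold of bounded geometry and volume $V$, $n\ge5$, has a generic map into $\R^{n-1}$ with only $O(V)$ connected singular fibers of the highest codimension. For hyperbolic manifolds of this kind, the least number of such fibers is therefore comparable to the volume.
\end{abstract}

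\maketitle

\section{Introduction}

The fibers of a generic map of a closed $n$--manifold $M$ into $\R^{n-1}$ are finite graphs. In Saeki's theory of singular fibers \cite{S04} each of them has a codimension. The connected components of fibers that have the highest codimension, $n-1$, are finite in number, like the critical points of a Morse function. We call them \emph{top fibers}, and write $s(M)$ for the least number of them that a generic map of $M$ can have.

Two analogues of the Morse inequalities are known for this number. Saeki and Yamamoto \cite{SY} proved that the signature of an oriented $4$--manifold is a signed count of top fibers of one type, called $\mathrm{III}^8$, so that $s(M)\ge|\sigma(M)|$. Costantino and Thurston \cite{CT} bounded the number of singular fibers of a map of a $3$--manifold from below by its hyperbolic volume (see also Ishikawa--Koda \cite{IK}), and Gromov \cite{G09} obtained inequalities of this kind in all dimensions.

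Much less is known about how close such inequalities are to the truth. Saeki and Yamamoto ask which numbers of $\mathrm{III}^8$ fibers actually occur. For hyperbolic $3$--manifolds, Costantino and Thurston obtain an upper bound that is quadratic in the volume, by projecting a triangulation linearly. In dimension $n$, such a projection can have a number of singular fibers of codimension $n-1$ that grows like the $(n-1)$st power of the volume.

In this paper we prove that the correct order is linear for $n\ge5$. A closed spin manifold with curvature bounded by $1$ and injectivity radius at least $1$ satisfies
$$s(M)\le C_n\vol(M)$$
(Theorem~\ref{main}). Hence, for spin hyperbolic manifolds with injectivity radius bounded below, $s(M)$ and the volume agree up to a bounded factor (Corollary~\ref{hyp}). The bound comes from an elimination theorem (Theorem~\ref{inv}): $s(M)$ depends only on the cobordism class of $M$ and on its fundamental class in the homology of $\pi_1(M)$. Both theorems also hold for oriented manifolds whose universal cover is not spin. For $n=4$ they hold after connected sum with copies of $S^2\times S^2$. In particular, a simply connected $4$--manifold with odd intersection form has, after such a stabilization, a stable map whose only top fibers are the $|\sigma|$ fibers required by the signature formula (Corollary~\ref{four}). Our method does not apply to $n=3$.

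The proof has three parts. We first show that surgeries on spheres of dimension at most two can be performed without creating top fibers. Next we take a generic map of a cobordism and follow the curves traced by its top fibers, as is done for $\mathrm{III}^8$ in \cite{SY}. A neighborhood of these curves gives a new cobordism with relative cells of dimension at most two, which the surgeries turn into a product. Finally, we construct a map with few top fibers on the double of a punctured copy of $M$, and use the second part to transfer it to $M$.

The double is suggested by Turaev's observation that a spine of a $3$--manifold is a shadow of its double \cite{Tu}. The passage from a surgery lemma to a homological invariance theorem follows the pattern of Gromov--Lawson \cite{GL} and Brunnbauer \cite{Br}. Martelli \cite{Ma} has related surgery results for the vertices of spines.

Section~2 collects the facts on generic maps that we need. Section~3 contains the lower bound and the statement of the main theorem. Sections~4, 5 and 6 carry out the three parts of its proof.

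Manifolds are smooth and oriented. We always write $m=n-1$ and assume $n\ge4$. The letter $C$ stands for positive constants that depend only on $n$.

\section{Preliminaries}

We work with maps whose source has dimension one more than the target. Outside the nice dimensions $C^\infty$ stable maps are not dense, so we use the Thom--Mather notion of genericity; see \cite{Mather} and \cite[Chapters~III and IV]{GWDL}.

\begin{dfn}
A multi-germ is \emph{generic} if it is the restriction of a stable unfolding over a submanifold of the target that is transverse to the canonical stratification of the unfolding. A proper map is \emph{generic} if every fiber has finitely many singular points and the multi-germ at these points is generic. For a singular point $x$, we denote by $\kappa(x)$ the codimension of the target stratum through $f(x)$ for the germ of $f$ at $x$ alone.
\end{dfn}

In the nice dimensions, which include maps of $4$--manifolds into $3$--manifolds, these are exactly the $C^\infty$ stable maps. We use the following known facts.

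\begin{itemize}
\item[(G1)] Genericity can be achieved by a small perturbation, also in the usual relative sense. A multi-germ is generic if and only if its branches are generic and their target strata through the base point are in general position. Genericity and $\kappa$ are preserved by taking the product with $\mathrm{id}_\R$, and by restriction over a submanifold transverse to the strata. We have $\kappa=1$ exactly at fold points, and $\kappa=2$ at cusp points.
\item[(G2)] A generic map is a Thom map for its canonical Whitney stratifications, and its fibers are finite graphs. The stratum through $y$ has codimension $\sum\kappa(x)$, summed over the singular points over $y$. A generic multi-germ has a generic representative, whose stratified topological type is unchanged by small perturbations. In each dimension there are only finitely many such types.
\item[(G3)] A generic map is simplicial for some triangulations in which all strata are unions of open simplices (Verona \cite{Ve}, Shiota \cite{Sh}).
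\end{itemize}

\begin{dfn}
Let $f$ be a smooth map of an $n$--manifold into an $m$--manifold, and $F$ a compact connected component of a fiber. We say that $f$ is \emph{generic along $F$} if $F$ has finitely many singular points and the multi-germ at them is generic. We then put $\kappa(F)=\sum\kappa(x)\le m$, summed over these points, and call $F$ a \emph{top fiber} if $\kappa(F)=m$. We denote the number of top fibers by $s(f)$. For a closed $n$--manifold $M$, we denote by $s(M)$ the minimum of $s(f)$ over all generic maps $f\colon M\to\R^m$.
\end{dfn}

For $n=4$ the top fibers are those of types $\mathrm{III}^4$ to $\mathrm{III}^8$ and $\mathrm{III}^b$ to $\mathrm{III}^e$ in \cite{SY}.

\begin{lem}\label{open}
Let $Q\subset M$ be compact. Suppose that every component of a fiber of $f\colon M\to\R^m$ that meets $Q$ is compact, and that $f$ is generic along it. Then every map sufficiently $C^\infty$ close to $f$ has the same property, and has no more top fibers meeting $Q$ than $f$ has.
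\end{lem}

\begin{proof}
Each such component $F$ has a neighborhood $U_F$ that is mapped properly and generically into a ball centered at $f(F)$, with central fiber $F$. If the ball is small, then $U_F$ contains no top fiber except possibly $F$. Let $U'_F\subset U_F$ be the part over the ball of half the radius. Finitely many $U'_F$ cover $Q$. For a map close to $f$, a fiber component meeting $U'_F$ stays in a fixed compact part of $U_F$. By (G2), the new map has the same stratified type as $f$ there.
\end{proof}

In particular, if $M$ is closed and $f$ is generic along every component of every fiber, then $s(M)\le s(f)$. So we never have to put different components in general position. We make the required small perturbation without further mention.

Let $f\colon M\to\R^m$ be generic with $M$ closed. Let $q\colon M\to P$ be its Stein factorization, so that the points of $P$ are the components of the fibers. Put $P_i=\{F:\kappa(F)=m-i\}$. By (G2) applied to $f|_{U_F}$, the set $P_i$ is an $i$--manifold, $P_0\cup\dots\cup P_i$ is closed, and $q$ is locally trivial over $P_i$ in a way that preserves singular points.

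We call the components of $P_i$ \emph{base strata}. The components of the singular part of $q^{-1}(P_i)$, of dimension $i$, and of its regular part, of dimension $i+1$, will be called \emph{source strata}. By (G3) we can triangulate $M$ and $P$ so that $q$ is simplicial and all these strata are unions of open simplices; see Hiratuka--Saeki \cite{HS} for the passage from $f$ to $q$.

\section{Top fibers and simplicial volume}

We begin with the lower bound. Its method, reduction to amenable strata, is Gromov's \cite{G09}; see also Alpert--Katz \cite{AK}. We give a proof because we count only connected fibers.

\begin{prop}\label{lower}
Let $\Gamma$ be a group in which every nontrivial element has amenable centralizer. Then for every closed $n$--manifold $M$ and every map $\varphi\colon M\to B\Gamma$,
$$\|\varphi_*[M]\|_1\le C\,s(M),$$
where $\|\cdot\|_1$ is the simplicial seminorm on $H_n(B\Gamma;\R)$.
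\end{prop}

\begin{proof}
Take a generic map $f$ and triangulate $q\colon M\to P$ as above. Pass to compatible barycentric subdivisions. An $n$--simplex of $M$ is now a flag $\sigma_0<\dots<\sigma_n$ of old simplices. Call it \emph{complete} if each $\Int\sigma_i$ lies in a source stratum of dimension $i$. If it is not complete, then two of its vertices lie in the same source stratum.

There are at most $Cs(f)$ complete simplices. Indeed, $\sigma_0$ is a singular point on a top fiber, which leaves at most $m\,s(f)$ choices. Given $\sigma_i$, the choices for $\sigma_{i+1}$ correspond to the local branches of $(i+1)$--dimensional strata along it. The number of these is bounded, by the finiteness in (G2).

Let $\tilde M$ be the $\Gamma$--covering defined by $\varphi$, with the lifted strata and triangulation, and let $q\colon\tilde M\to\tilde P$ be the lifted Stein factorization. Call a point of $\tilde P$, and also each point over it, \emph{essential} if its stabilizer in $\Gamma$ is nontrivial. Equivalently, $\pi_1(F)\to\Gamma$ is nontrivial for the corresponding component $F\subset M$. The essential points form a closed union of strata. The fibers over inessential points are compact.

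\emph{An essential source stratum has amenable stabilizer.} Let $S$ be its image in $M$, let $x\in S$, and let $F$ be the fiber component through $x$. The stabilizer is the image of $\pi_1(S,x)$ in $\Gamma$. If $F$ is a regular circle, then $\pi_1(S,x)$ centralizes its class, since regular fibers are oriented. Otherwise $\pi_1(S,x)$ acts by monodromy on the finite set of oriented edges of $F$, and the kernel of this action commutes with the image of $\pi_1(F,x)$. In both cases a subgroup of finite index in the stabilizer centralizes a nontrivial element, which proves the claim.

For a simplex $\tau$ of $\tilde P$, let $F_\tau$ be the fiber over its barycenter. For a face $\tau'$ of $\tau$, the simplicial structure gives a limit map $F_\tau\to F_{\tau'}$, and these maps are compatible with composition. The image consists of the points of $F_{\tau'}$ in the closure of $q^{-1}(\Int\tau)$. Since $f$ is a submersion at regular points, this image is a subgraph, that is, a closed union of singular points and whole regular arcs or circles. If $\Int\tau$ and $\Int\tau'$ lie in the same base stratum, then local triviality shows that the limit map takes each subgraph onto the corresponding subgraph. In this case it is onto, and it does not change the set of source strata that a subgraph meets.

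For an edge $[p,p']$ of $\tilde P$ with $p$ essential and $p'$ inessential, let $\lambda(p,p')$ be the set of source strata met by the image of $F_{[p,p']}\to F_p$. This is a finite nonempty set of essential strata. Suppose that $[p_1,p_1']$ and $[p_2,p_2']$ are two such edges that span a simplex $\tau$, with $p_1,p_2$ in one base stratum and $p_1',p_2'$ in one base stratum. Then
\begin{equation}\label{lambda}
\lambda(p_1,p_1')=\lambda(p_2,p_2'),
\end{equation}
because, by the preceding paragraph, both sides are the set of strata met by the image of $F_\tau\to F_{[p_1,p_2]}$.

Let $u$ be the simplexwise linear function on $\tilde M$ that is $0$ at essential vertices and $1$ at the others. Cutting all simplices along $u=1/2$ gives a polyhedral complex. We label its vertices as follows.
\begin{itemize}
\item An essential vertex $v$ is labeled by its source stratum.
\item An inessential vertex $v'$ is labeled by $q(v')$.
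\item The midpoint of an edge $[v,v']$ between vertices of the two kinds is labeled by $\lambda(q(v),q(v'))$.
\end{itemize}
We label each cell by the set of labels of its vertices. This gives an equivariant map from the vertex set of the barycentric subdivision of the polyhedral complex to a $\Gamma$--set $\Lambda$. The stabilizers of $\Lambda$ are amenable, since this property passes from a $\Gamma$--set to the set of its finite nonempty subsets.

Let $\sigma$ be an $n$--simplex of $\tilde M$. On the half $\sigma\cap\{u\ge1/2\}$, the labels factor through $q|_\sigma$. On the half $\sigma\cap\{u\le1/2\}$, by \eqref{lambda}, they factor through the simplicial quotient of $\sigma$ that identifies vertices in the same source stratum. Each of these maps takes the faces of the half onto faces of its image, and vertices to vertices. The first map always lowers the dimension, and the second does so unless $\sigma$ is complete. When the dimension drops, every full flag of faces has two members with the same image, hence with the same label. Thus, modulo $\Gamma$, at most $Cs(f)$ of the $n$--simplices of the final subdivision have $n+1$ distinct labels.

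The bounded cohomology of $\Gamma$ is computed isometrically by invariant bounded alternating cochains on any $\Gamma$--set with amenable stabilizers \cite[Chapter~4]{Fr}. Pulling back such a cocycle on $\Lambda$ by the labeling, we obtain
$$|\langle c,\varphi_*[M]\rangle|\le Cs(f)\,\|c\|_\infty\quad\text{for all }c\in H^n_b(\Gamma;\R).$$
The duality between the two seminorms \cite{G82} gives the assertion.
\end{proof}

\begin{rem}
Some hypothesis on $\Gamma$ is needed. For closed surfaces $S$ and $S'$ of genus at least two, a Morse function on $S'$ gives a map $S\times S'\to S\times\R\subset\R^3$ with no top fibers, although the simplicial volume is positive.
\end{rem}

\begin{dfn}
A closed connected manifold is \emph{admissible} if it is spin or if its universal cover is not spin. In the first case we fix a spin structure, and $\Omega_*$ denotes spin bordism. In the second case $\Omega_*$ denotes oriented bordism.
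\end{dfn}

Every simply connected closed manifold is admissible. Our main result is the following.

\begin{thm}\label{main}
Let $M$ be an admissible Riemannian $n$--manifold with sectional curvature in $[-1,1]$ and injectivity radius at least $1$. If $n\ge5$, then
$$s(M)\le C\vol(M).$$
If $n=4$, then $s(M\sharp a(S^2\times S^2))\le C\vol(M)$ for all sufficiently large $a$.
\end{thm}

We prove it in Section~6.

\begin{cor}\label{hyp}
Let $M$ be a closed connected spin hyperbolic manifold of dimension $n\ge5$ with injectivity radius at least $\varepsilon$, where $0<\varepsilon\le1$. Then
$$C^{-1}\vol(M)\le s(M)\le C\varepsilon^{-n}\vol(M).$$
\end{cor}

\begin{proof}
Nontrivial elements of $\pi_1(M)$ have cyclic centralizers, and the simplicial volume of $M$ is proportional to its volume \cite{G82}. So Proposition~\ref{lower} gives the first inequality. For the second, rescale the metric by $\varepsilon^{-1}$ and apply Theorem~\ref{main}.
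\end{proof}

Every closed hyperbolic manifold has a finite spin cover (Sullivan \cite{Su}). For $n\ge5$, all $d$--sheeted connected covers of that cover have $s$ comparable to $d$.

\section{Surgery on generic maps}

In this section $M$ is a closed $n$--manifold, $f\colon M\to\R^m$ is generic, and $\Sigma$ is its singular set. We call $M\setminus\Sigma$ the regular set, and orient the regular fibers by the orientations of $M$ and $\R^m$. Our aim is the following.

\begin{prop}\label{surgery}
Let $k\in\{1,2\}$ and $k\le n-3$. Consider a homotopy class of maps $S^k\to M$, on which $w_2(M)$ vanishes if $k=2$. It contains an embedded sphere such that surgery on this sphere, with any prescribed framing, gives a manifold $M'$ with $s(M')\le s(f)$.
\end{prop}

Up to homotopy and orientation there are two framings for $k=1$ and one for $k=2$. We use two standard operations, for $0\le k\le\min(2,n-3)$. The second is the usual construction of special generic maps; see \cite{S93}.

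\smallskip
\noindent\emph{Creating folds.}
Let $L$ be a $k$--sphere embedded in the regular set such that $f|_L$ is an immersion with trivial normal bundle. By general position, $f|_L$ is transverse to the strata. It is also an embedding, except that for $(k,m)=(2,4)$ it may have transverse double points at regular values. A normal framing gives an immersion $e\colon S^k\times D^{m-k}\to\R^m$, and a neighborhood $S^k\times D^{m-k}\times[-1,1]$ of $L$ on which $f$ is the projection followed by $e$. We take this tube very thin.

Put $Y=S^k\times S^{m-k-1}$. Away from the core, use polar coordinates $(y,r)$ with $y\in Y$, and let $t$ be the last coordinate. Let $h(r,t)$ be a Morse function that equals $r$ outside a small disk and has just two critical points, a local minimum and a saddle, at different levels. Replace $f$ by
$$(y,r,t)\longmapsto e(y,h(r,t)).$$
This adds one definite and one indefinite fold locus, each a copy of $Y$. For generic critical values of $h$ the new map is generic. The tube meets only old strata of codimension at most $k$. So every fiber over it now has codimension at most $k+1$, or at most $2$ near a double point. These numbers are less than $m$, and the other fibers are unchanged. Hence \emph{no top fiber is created}. The sphere $L$ is isotopic to $S^k\times\{\text{point}\}$ in the new definite fold locus.

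\smallskip
\noindent\emph{Attaching a handle.}
Let $L$ be a $k$--sphere in the definite fold locus. Suppose that it has a neighborhood $Y\times D^2$ in $M$ on which $f(y,z)=\iota(y,|z|^2)$, where $\iota\colon Y\times[0,\delta]\to\R^m$ is an immersion. Choose the complex coordinate $z$ so that the fibers are oriented counterclockwise. Attach an $m$--dimensional $(k+1)$--handle to $Y\times\{0\}$ along $L$, call the result $A$, and suppose that $\iota$ extends to an immersion of $A$.

Take a Hermitian line bundle $\xi$ over $A$, trivialized over $Y\times[0,\delta]$. Take a defining function $\rho\ge0$ for the surgered boundary that equals the collar coordinate away from the handle. Replace $Y\times D^2$ by
$$\{(a,z): a\in A,\ z\in\xi_a,\ |z|^2=\rho(a)\},$$
and map $(a,z)$ to $\iota(a)$. This is a surgery on $L$, whose handle is the disk bundle of $\xi$ over the handle of $A$. Only components of fibers that are circles or points are affected, so again no top fiber is created.

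\begin{lem}\label{regular}
Proposition~\ref{surgery} holds for a class represented by a sphere $L$ in the regular set.
\end{lem}

\begin{proof}
We may assume that $f|_L$ is an immersion. Its normal bundle is stably trivial, hence trivial unless $(k,m)=(2,4)$. In that case its Euler number is even, and we make it zero by adding small kinks to $f|_L$. These lift to $M$ because $f$ is a submersion near $L$, and we can keep $L$ embedded because $n=5$.

Create folds along $L$, and then attach a handle. By the Smale--Hirsch theorem \cite{H59}, which applies since $k+1<m$, the only obstruction to extending $\iota$ lies in $\pi_k(SO(m))$. For $k=2$ this group is zero. For $k=1$ we remove the obstruction by changing the normal framing used to define $e$, since $\pi_1(SO(m-1))\to\pi_1(SO(m))$ is onto. The bundles $\xi$ of relative Chern number $0$ and $1$ then give the two framings of $L$ in $M$.
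\end{proof}

Since $\Sigma$ has codimension two, this settles the case $k=1$. We record two features of the constructions.
\begin{itemize}
\item[(a)] For $k=0$, a handle can be attached at any two definite fold points, compatibly with the orientations. Afterwards the oriented fibers near the two points are homotopic in the regular set, through the handle.
\item[(b)] For $k=1$ and the trivial choice of $\xi$, a parallel copy of $L$ becomes null-homotopic in the regular set. Indeed, it can be moved there to a circle on which $z$ has constant argument, and this circle bounds a lift of the core of the handle.
\end{itemize}

The next lemma finishes the proof of Proposition~\ref{surgery}.

\begin{lem}
Let $n\ge5$, and let $L$ be a $2$--sphere in $M$ on which $w_2(M)$ vanishes. Then there is a generic map of $M$ with at most $s(f)$ top fibers whose regular set contains a sphere homotopic to $L$.
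\end{lem}

\begin{proof}
We may assume that $L$ is embedded and meets $\Sigma$ transversely, at fold points only. The number of these points is even, since $\Sigma$ is the degeneracy locus of $df$ and so is dual to $w_2(M)$. Orient $L$. At a definite point, the boundary of a small disk in $L$ is homotopic in the regular set to a nearby fiber or to its inverse. We give the point the sign $+$ or $-$ accordingly.

\emph{An indefinite point can be replaced by a definite point of either sign.} Choose a fold point close to it, not on $L$, which is the only singular point of its fiber. Near this point $f(v,x,y)=(v,y^2-x^2)$ with $v\in\R^{m-1}$. Take a small generic deformation $b_\tau(x)$, $0\le\tau\le1$, of $b_0(x)=-x^2$, supported near $x=0$, in which a minimum and a maximum are born and the new minimum then cancels the \emph{original} maximum. Let $\tau(v)$ be a radial function that decreases from $1$ near $v=0$ to $0$ outside a small ball. Replace $f$ by
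$$(v,x,y)\longmapsto(v,\,y^2+b_{\tau(v)}(x)).$$
If the deformation is small enough, it can be cut off in the $y$ direction without creating further singular points. The fibers affected have codimension at most $2<m$.

The new singular set is smooth here, and it joins the old indefinite sheet, through cusps, to a definite sheet. Slide the intersection point along it to that sheet. The symmetry that exchanges $x$ and $y$ and changes the sign of the last target coordinate preserves the orientation of the fibers and reverses the meridian of $\Sigma$. So the mirror image of this construction gives the other sign.

We can create an indefinite fold in the component of $M$ containing $L$, by the first operation with $k=0$. Finger moves then add as many pairs of indefinite intersection points as we wish. Since the total number is even, we can now arrange that all intersection points are definite and that their signs add up to zero.

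\emph{Two definite points of opposite signs can be removed.} Take a thin disk $D\subset L$ that contains these two points and no other, and a ball $Q\subset M$ containing $D$ in its interior. In the regular part of $Q$ we have
$$\partial D\simeq\mu\,\alpha\,\mu'^{-1}\alpha^{-1},$$
where $\mu$ and $\mu'$ are oriented fibers near the two points and $\alpha$ is an arc. Attach a handle at two definite fold points close to these, away from $L$. By (a), $\mu\simeq\beta\mu'\beta^{-1}$ for an arc $\beta$ through the handle.

Next perform the surgery of (b) on a loop homotopic to $\alpha\beta^{-1}$ in the regular set. We choose the loop in the modified $Q$, passing once through the handle, and disjoint from $L$ and from the homotopies used so far. The two surgeries cancel, so the result is diffeomorphic to $M$ by a diffeomorphism that is the identity outside $Q$. Now $\alpha\simeq\beta$ in the regular part of $Q$, and so $\partial D$ bounds a singular disk there. Replacing $D$ by this disk removes the two points. It does not change the homotopy class of $L$, because $Q$ is a ball. We make $L$ embedded again and repeat.
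\end{proof}

\section{Cobordism invariance of the least number of top fibers}

Let $M$ be an admissible $n$--manifold. Put $\pi=\pi_1(M)$, let $X$ be a simplicial model for $B\pi$, and let $\varphi\colon M\to X$ be the classifying map. If $M$ is spin, then all manifolds and cobordisms in this section are taken to be spin.

\begin{thm}\label{inv}
Let $N$ be a closed $n$--manifold, possibly disconnected, with a map $\psi\colon N\to X$. Suppose that
$$[N]=[M]\in\Omega_n\quad\text{and}\quad\psi_*[N]=\varphi_*[M]\in H_n(X;\Z).$$
If $n\ge5$, then $s(M)\le s(N)$. If $n=4$, then $s(M\sharp a(S^2\times S^2))\le s(N)$ for all sufficiently large $a$.
\end{thm}

The main step is the following lemma.

\begin{lem}\label{graph}
Under these hypotheses, there is a connected cobordism $W'$ from $M$ to a manifold $M'$ with the following properties.
\begin{enumerate}
\item $s(M')\le s(N)$.
\item Up to homotopy, $W'$ is obtained from $M$ by attaching finitely many cells of dimension at most two.
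\item The map $\varphi$ extends over $W'$.
\item The inclusion $M'\to W'$ is $2$--connected.
\end{enumerate}
\end{lem}

\begin{proof}
The class $[M,\varphi]-[N,\psi]\in\Omega_n(X)$ maps to zero in
$$\Omega_n(X,X^{(m)})\cong H_n(X,X^{(m)};\Z).$$
So it is represented by a map $\psi_1$ of a closed manifold $N_1$ into a finite $m$--dimensional subcomplex of $X$. Map this subcomplex into $\R^m$, linearly and injectively on each simplex. Then each component of the preimage of a sufficiently small ball lies in the open star of a vertex. Hence, if $g_1\colon N_1\to\R^m$ is a generic approximation of the composite, \emph{$\psi_1$ is null-homotopic on every fiber of $g_1$}. Also $N_1$ bounds a compact manifold $W_1$, since $[N]=[M]$.

Let $W_0$ be a bordism over $X$ from $M$ to $N\sqcup N_1$, and put
$$W=W_0\cup\bigl((N\times[1,2])\sqcup W_1\bigr).$$
Choose a generic map $g$ of $N$ with $s(g)=s(N)$, whose image is disjoint from that of $g_1$. By (G1) there is a generic map
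$$\Phi\colon W\to\R^m\times[0,2]\subset S^m\times[0,2]$$
with $\Phi^{-1}(S^m\times[0,1])=W_0$, which is a product near the levels $0$, $1$ and $2$. At these levels it is given by some generic map of $M$, by $g\sqcup g_1$, and by $g$.

Let $G$ be the set of points whose fiber has a component with $\kappa\ge m$. It is a closed union of strata of dimension at most one, and near level $2$ it consists of $s(N)$ vertical segments. Cut off the upper end of each of these segments, and regard the cut points as strata. Add $S^m\times\{0\}$ to what remains of $G$, and let $K$ be the component containing $S^m\times\{0\}$.

Put $Z=\Phi^{-1}(K)$. This is a polyhedron obtained from $M$ by attaching cells of dimension at most two. We have a map into $X$ on $W_0\cup(N\times[1,2])$. The set $Z\cap N_1$ is a finite union of fibers of $g_1$, so this map is null-homotopic on it, and therefore extends over $Z\cap W_1$. Thus $\varphi$ extends over $Z$.

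Choose control data for the stratification of the target \cite[Chapter~II]{GWDL}. Rescale and truncate the tubular functions of the vertices and edges of $K$, and the collar coordinate of $S^m\times\{0\}$, so that each increases from $0$ to the constant value $1$. Let $\rho$ be their product. Its zero set is $K$, and by the control conditions its restriction to each stratum has no critical point in $\{0<\rho<1\}$. Put
$$B=\rho^{-1}(1/2),\qquad M'=\Phi^{-1}(B),\qquad W'=\{\rho\circ\Phi\le1/2\}.$$

The function $\rho\circ\Phi$ has no critical point on $W'\setminus Z$, so $W'\setminus Z\cong M'\times(0,1/2]$. Thus $W'$ shrinks into arbitrarily small neighborhoods of the polyhedron $Z$, and $Z\to W'$ is a homotopy equivalence. This gives (2) and (3). Since $Z\setminus M$ is a union of submanifolds of codimension at least three in $W'$, general position gives (4). We discard the components of $W'$ that do not contain $M$.

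The hypersurface $B$ is transverse to the strata. It meets $G$ only on the ends that were cut off, at most once on each. Hence $\Phi|_{M'}\colon M'\to B$ is generic and has at most $s(N)$ top fibers. By general position again, $B$ is connected. It is stably parallelizable, and it meets $\{\infty\}\times[0,2]$, which $\Phi(W)$ does not. So $\Phi(M')$ lies in a connected open parallelizable $m$--manifold, namely $B$ minus a point. Such a manifold immerses in $\R^m$ (Hirsch \cite{H61}). Composition with an immersion does not change the components of the fibers or their germs, and (1) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inv}]
We attach handles to the upper boundary of the cobordism $W'$ of Lemma~\ref{graph}, using Proposition~\ref{surgery} each time, and keep the notation $W'$, $M'$. Property (1) is preserved. So is (4), because the surgeries have codimension at least three.

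By (3), $\pi_1(W')$ retracts onto $\pi$. The kernel is normally generated by finitely many elements. We kill them by $2$--handles, whose framings respect the spin structure if there is one. Now $M$, $W'$ and $M'$ all have fundamental group $\pi$, and (2) and (3) still hold.

Suppose $n\ge5$. By (2), the only homology of $(W',M)$ with coefficients in $\Z[\pi]$ is $H_2\cong\pi_2(W',M)$, which is therefore finitely generated and stably free. After attaching some trivial $2$--handles, it is free and has a basis for which the Whitehead torsion of the pair vanishes.

Lift this basis to $\pi_2(W')$. We may assume that $w_2$ vanishes on the lifts. This is automatic in the spin case. In the other case we correct them by an element of $\pi_2(M)$ on which $w_2$ is nonzero. By (4) we can represent the lifts, one after another, by spheres in the upper boundary, and attach $3$--handles along them.

The inclusion $M\to W'$ is now a simple homotopy equivalence, and $\pi_1(M')\cong\pi_1(W')$. So $W'$ is an $s$--cobordism of dimension at least six, and $M'$ is diffeomorphic to $M$. By (1), $s(M)\le s(N)$.

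Suppose $n=4$. After the first step, $M$ and $M'$ are bordant over $B\mathrm{Spin}\times X$ or $BSO\times X$, and both map $2$--connectedly to this space. By Kreck's theorem \cite{Kr}, such manifolds become diffeomorphic after connected sums with copies of $S^2\times S^2$. Such a sum is a surgery on a circle, so it does not increase $s$.
\end{proof}

\begin{cor}
Let $M$ be admissible with $n\ge5$ and $\varphi_*[M]=0$; for example, let $M$ be simply connected. Then $s(M)$ is the minimum of $s$ over the class $[M]\in\Omega_n$. If this class is zero, then $M$ has a generic map into $\R^{n-1}$ without top fibers.
\end{cor}

\begin{proof}
Take $\psi$ constant. For the last assertion take $N=S^n$ with its standard projection.
\end{proof}

\begin{cor}\label{four}
Let $M$ be a closed simply connected $4$--manifold with odd intersection form. For all sufficiently large $a$,
$$s(M\sharp a(S^2\times S^2))=|\sigma(M)|,$$
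and all top fibers of a map attaining this minimum are of type $\mathrm{III}^8$.
\end{cor}

\begin{proof}
Saeki's example, analyzed in \cite[Section~7]{SY}, is a fold map of a $4$--manifold of signature $1$ whose indefinite fold locus is mapped onto Boy's surface. It has exactly one top fiber. Apply Theorem~\ref{inv} to $|\sigma(M)|$ suitably oriented copies of it. Conversely, by the signature formula of \cite{SY}, every stable map has at least $|\sigma(M)|$ fibers of type $\mathrm{III}^8$.
\end{proof}

\section{Generic maps of doubles}

It remains to find a suitable manifold $N$. We say that a family of Riemannian manifolds is \emph{uniform} if the injectivity radii are bounded below, and the curvature and each of its covariant derivatives are bounded. A family of maps of these manifolds is uniform if the derivatives of each order are bounded.

\begin{lem}\label{double}
There are constants $\eta,R>0$, and for each $M$ as in Theorem~\ref{main} a closed Riemannian $n$--manifold $N$ with a smooth map $g_0\colon N\to\R^m$, such that the pairs $(N,g_0)$ form a uniform family and the following hold.
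\begin{enumerate}
\item $\vol(N)\le C\vol(M)$.
\item $[N]=0\in\Omega_n$, and there is a map $N\to M$ of degree one.
\item A connected subset of $N$ whose image under $g_0$ lies in a ball of radius $\eta$ has diameter at most $R$.
\end{enumerate}
\end{lem}

\begin{proof}
After changing the metrics by a bounded factor, the manifolds $M$ form a uniform family \cite{BMR}. They have triangulations for which the identity is uniformly bi-Lipschitz with respect to the standard simplicial metric; see \cite{BDG} and the use made of it in \cite{CDMW}.

Fix $r>0$, depending only on $n$, such that the balls of radius $2r$ about the vertices are embedded and disjoint. Let $\chi\colon M\to\R$ equal $1$ outside these balls. Inside each ball let it be a fixed smooth radial function, negative at distance less than $r$, positive at distance greater than $r$, and with a simple zero at $r$. Put
$$N=\{(x,t)\in M\times\R: t^2=\chi(x)\}.$$
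This is the double of the complement of the balls of radius $r$. These manifolds form a uniform family and satisfy (1). Each bounds the region $\{t^2\le\chi\}$. The small balls all lie in one smoothly embedded ball of $M$, and collapsing this ball together with the half $t\le0$ gives a map of degree one. This proves (2).

Let $c=(c_0,\dots,c_n)\colon M\to\Delta^n$ be the simplicial map on the barycentric subdivision that sends the barycenter of every $i$--simplex to the $i$th vertex. We have $c_0=1$ only at the original vertices. So
$$b(x,t)=\frac{(c_1(x),\dots,c_n(x))}{1-c_0(x)}$$
defines a uniformly Lipschitz map $b\colon N\to\Delta^{m}\subset\R^m$.

On a subset of $\Delta^m$ of diameter less than $1/n$, one of the barycentric coordinates is everywhere positive. On the other hand, $\{c_i>0\}$ is the disjoint union of the open stars of the barycenters of the $i$--simplices. So a connected subset of $N$ whose image under $b$ has diameter less than $1/n$ projects into a single star. Its unit neighborhood then has bounded volume, and so its diameter is bounded. Smoothing $b$ at a fixed small scale gives $g_0$ with $|g_0-b|<1/(10n)$, and (3) holds with $\eta=1/(3n)$.
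\end{proof}

Property (3) keeps all components of fibers small. Genericity along them is therefore a local condition, which we can arrange by compactness.

\begin{lem}\label{count}
The manifolds of Lemma~\ref{double} satisfy $s(N)\le C\vol(N)$.
\end{lem}

\begin{proof}
Take a maximal $1$--separated subset of $N$. It has at most $C\vol(N)$ points, and the closed unit balls about them cover $N$. Color the points with a bounded number of colors, so that points of the same color are more than $2R+10$ apart.

By induction on $j$, we construct uniform families of maps $g_j$, and constants $k_j$, $\delta_j$, $A_j$ independent of $N$, with the following property. Every map within $\delta_j$ of $g_j$ in the $C^{k_j}$ norm is within $\eta/2$ of $g_0$; moreover, for each unit ball of color at most $j$, it is generic along the fiber components that meet the ball, and at most $A_j$ of these are top fibers. We start with $k_0=0$ and $\delta_0=\eta/2$.

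Suppose $g_{j-1}$ is given. By the Arzel\`a--Ascoli theorem in normal coordinates, the quadruples $(N,x,g_0,g_{j-1})$, with $x$ of color $j$, have compact closure in the pointed $C^\infty$ topology. Consider a member of this closure. By Lemma~\ref{double}(3), the fiber components of all maps close to its $g_{j-1}$ have diameter at most $R+1$.

By (G1) there is a perturbation $w$, supported in the ball of radius $R+5$ about $x$ and of $C^{k_{j-1}}$ norm less than $\delta_{j-1}/4$, such that $g_{j-1}+w$ is generic along all components meeting the closed ball of radius $2$. By Lemma~\ref{open}, this remains true, with a bound on the number of top fibers, in some $C^k$ neighborhood of $g_{j-1}+w$.

Write $w$ as a finite sum of functions supported in normal coordinate charts. The same formula defines a perturbation on every sufficiently close member of the family. These copies have uniformly bounded derivatives of each order and $C^{k_{j-1}}$ norm less than $\delta_{j-1}/2$. They have the required property for the unit ball about the base point, with fixed constants. By compactness, finitely many such formulas serve the whole family.

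We apply one of them at each point of color $j$. The supports are disjoint, and we obtain $g_j$. We take the worst of the finitely many constants, and also require $k_j\ge k_{j-1}$, $A_j\ge A_{j-1}$ and $\delta_j\le\delta_{j-1}/2$, so that the earlier colors are unaffected.

The final map is generic along every fiber component, and a bounded number of its top fibers meet each of our unit balls.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The group $\Omega_n$ is finitely generated, and the Pontryagin numbers detect its elements modulo torsion. By Chern--Weil theory, the Pontryagin numbers of $M$ are bounded in absolute value by $C\vol(M)$. Also $\vol(M)\ge C^{-1}$. So $[M]$ is represented by a disjoint union $N_0$ of at most $C\vol(M)$ manifolds from a fixed finite list, and $s(N_0)\le C\vol(M)$.

Let $N$ be as in Lemma~\ref{double}. Then $[N\sqcup N_0]=[M]$. Define $\psi\colon N\sqcup N_0\to B\pi_1(M)$ on $N$ by the map of degree one followed by $\varphi$, and let it be constant on $N_0$. Then $\psi_*[N\sqcup N_0]=\varphi_*[M]$. By Lemma~\ref{count},
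$$s(N\sqcup N_0)\le C\vol(M).$$
Theorem~\ref{inv} now gives both assertions.
\end{proof}

\begin{rem}
We have not treated nonspin manifolds with spin universal cover. For such $M$ and $n\ge5$, Theorem~\ref{main} gives the linear bound for the connected sum of $M$ with the nontrivial $S^{n-2}$--bundle over $S^2$, which is admissible.
\end{rem}

\begin{rem}
The surgeries control only the top fibers. We obtain no bound on the disconnected singular fibers of codimension $n-1$. When these are counted too, Gromov \cite{G09} showed that quadratic growth is unavoidable for certain towers of hyperbolic $3$--manifolds. We also obtain no bound on the size of the cobordisms, so the argument does not settle Gromov's linear null-cobordism problem, studied in \cite{CDMW}.
\end{rem}

\begin{rem}
For $n=4$ the argument fails at the surgery on $2$--spheres. The image of such a sphere meets the strata of codimension two, and the new folds then produce top fibers. We do not know whether the stabilization in Corollary~\ref{four} is necessary.
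\end{rem}

\end{document}
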